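# Homomorphism reconfiguration via the Helly property

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $H$-Recoloring problem asks whether one homomorphism from a graph $G$ to a fixed graph $H$ can be turned into another by single-vertex changes. Wrochna solved it in polynomial time for square-free $H$. We give a polynomial-time algorithm for every $H$ in which the neighborhoods satisfy a local Helly condition and the group obtained by filling in all 4-cycles is hyperbolic. This class contains the square-free graphs, the tractable circular cliques and many graphs in which every edge lies on several 4-cycles. Unless P = PSPACE, neither hypothesis can be dropped. We also obtain a P versus PSPACE-complete dichotomy for quadrangulations of arbitrary closed surfaces in which all 4-cycles are faces.

The algorithm rests on a characterization of the homotopies that can be carried out by recoloring: they are exactly those on which a simple greedy procedure succeeds.

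## 1 Introduction

**Recoloring.** An *$H$-coloring* of a graph $G$ is a homomorphism $G\to H$, and the vertices of $H$ are called *colors*. A *step* passes from one $H$-coloring to another that differs from it at a single vertex. An instance of *$H$-Recoloring* consists of $G$ and two $H$-colorings $\alpha,\beta$. The question is whether some sequence of steps leads from $\alpha$ to $\beta$. *Shortest $H$-Recoloring* also bounds the number of steps.

**Motivations.** The problem is always in PSPACE, and it is conjectured to be either in P or PSPACE-complete for each $H$ [MSS24]. The known algorithms exploit the fact that the target is essentially one-dimensional, so that a vertex has only one route along which it can usefully move. With 4-cycles there can be many routes, and a classification requires understanding when the choice among them matters.

**Related work.** The problem is in P for $H=K_3$ [CHJ11] and PSPACE-complete for larger cliques [BC09]. Wrochna [Wro20] proved that it is in P for all square-free $H$, even in the shortest version and with $H$ on input. Brewster, McGuinness, Moore and Noel [BMMN16] showed that for circular cliques $K_{m/r}$ it is in P when $m/r<4$ and PSPACE-complete otherwise. Wrochna's method was adapted to digraphs [LMS23] and to triangle-free reflexive graphs [LNS23]. Mühlenthaler, Siggers and Suzan [MSS24] extended the latter result to reflexive graphs without induced diamonds, on reflexive instances, by a reduction to the square-free case.

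On the hard side, Lee, Noel and Siggers [LNS20] proved PSPACE-completeness for $K_{2,3}$-free quadrangulations of the sphere other than $C_4$, and for the non-bipartite ones of the projective plane.

**Results.** Call $H$ *locally Helly* if, for every color $c$, the sets $N(a)\cap N(c)$, $a\in V(H)$, have the Helly property. Let $\Gamma(H)$ be the fundamental group of $H$ with all closed walks of length four made trivial. Our main result is Theorem 6.3:

> If $H$ is locally Helly and $\Gamma(H)$ is hyperbolic, then $H$-Recoloring is in P.

Square-free graphs are the case where the sets $N(a)\cap N(c)$, $a\ne c$, have at most one element. The theorem also contains the positive results for circular cliques and, through the reduction of [MSS24], for reflexive graphs (Section 7). New cases include all loopless graphs in which each edge lies on at most one 4-cycle, and targets with two-dimensional topology.

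For example, let $H$ have minimum degree at least 3 and be embedded in a closed surface so that its faces are exactly its 4-cycles. We show that $H$-Recoloring is PSPACE-complete if $H$ has a vertex of degree 3, and in P otherwise (Corollary 8.2).

Both hypotheses are needed. Within a large class of $K_{2,3}$-free graphs, every failure of the Helly condition gives PSPACE-completeness (Theorem 8.1). There is also a locally Helly graph for which the problem is PSPACE-complete (Theorem 8.3).

Two features of [Wro20] are not carried over. Shortest sequences cannot be found efficiently unless P = NP, already for $H=K_{7/2}$ (Proposition 8.4). Also, our main algorithm treats $H$ as fixed, although its central subroutine (Theorem 5.2) accepts $H$ on input.

**In metric graph theory.** Tracing vertices in a groupoid, the resulting conjugacy equations, and the role of tight walks all come from [Wro20]. The group $\Gamma(H)$ is Matsushita's 2-fundamental group [Mat17]. The metric property we use is the interval condition from the work of Bandelt, Dählmann and Schütte on absolute retracts of bipartite graphs [BDS87]. Deriving it from a local condition is a bipartite version of a theorem of Chalopin, Chepoi, Hirai and Osajda [CCHO20], and we follow their level-by-level method. The main new ingredient is the argument of Section 5, which turns this property into recoloring steps.

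## 2 Preliminaries

The graph $H$ is finite and connected, and has at least one edge. It may have loops, and a looped color belongs to its own neighborhood. Put $\Delta=\max_c|N(c)|$. The graph $G$ is loopless and has $n$ vertices. Since components can be treated separately, we assume that $G$ is connected and has an edge. The length of a walk $W$ is $\ell(W)$.

**Definition 2.1.** The *trace* of a color $a$ on a color $c$ is $N(a)\cap N(c)$. The graph $H$ is *locally Helly* if, for every $c$, every family of nonempty, pairwise intersecting traces on $c$ has a common element.

### The groupoid

Two walks in $H$ are *equivalent* if they are related by a sequence of replacements of subwalks
$$(a,b,a)\leftrightarrow(a),\qquad (a,b,c)\leftrightarrow(a,b',c).$$
The equivalence classes form a groupoid under concatenation, written from left to right. In products we identify a walk with its class. We write $|P|$ for the least length of a walk in the class $P$. All walks in a class have the same parity.

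Fix a base color. The classes of closed walks at that color form the group $\Gamma=\Gamma(H)$. For loopless $H$, this is the fundamental group of the complex obtained by gluing a square into every 4-cycle.

### The cover

Let $X$ be the graph whose vertices are the classes starting at the base color, where $P$ is adjacent to each product $P\,(a,b)$ with an edge. It is connected and bipartite. The map $p:X\to H$ that returns the last color satisfies:

**(C)** $p$ maps each $N(x)$ bijectively onto $N(p(x))$, and closed walks of length four lift to closed walks.

If $P$ starts at $p(x)$, its lift from $x$ ends at $xP$, and $d(x,xP)=|P|$. Changing the base color gives an isomorphic cover. Write
$$S(x,y)=\{z\in N(x): d(z,y)=d(x,y)-1\}.$$
The number $\nu(P)=|S(x,xP)|$ depends only on $P$. It counts the possible first edges of a shortest walk in $P$.

The group $\Gamma$ acts freely on $V(X)$ by left multiplication, with finitely many orbits. Hence $\Gamma$ is hyperbolic in the sense of Gromov if and only if $X$ is. In that case there is a constant $\delta$ such that **the midpoints of two geodesics of $X$ with the same ends are at distance at most $\delta$**. See [BH99] for these standard facts. Finite groups, virtually free groups, and fundamental groups of closed surfaces of negative Euler characteristic are hyperbolic.

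## 3 Homotopies and realizability

A *homotopy* from $\alpha$ to $\beta$ is a family $P=(P_v)_{v\in V(G)}$, where $P_v$ is a class from $\alpha(v)$ to $\beta(v)$, such that
$$\alpha(W)\,P_v=P_u\,\beta(W)\tag{1}$$
for every walk $W$ in $G$ from $u$ to $v$. It suffices to check (1) on edges. A homotopy is determined by any one of its members, and all members have the same parity, so we may speak of *even* homotopies. Homotopies are multiplied and inverted vertex by vertex.

Consider a step from $\sigma$ to $\sigma'$ that recolors $w$. Let $T_w$ be the class of $(\sigma(w),h,\sigma'(w))$, where $h$ is a common neighbor of the two colors. The class does not depend on $h$. Let $T_v$ be trivial for $v\neq w$. For every edge $uv$,
$$\sigma(uv)\,T_v=(\sigma(u),\sigma'(v))=T_u\,\sigma'(uv).\tag{2}$$
So $T$ is an even homotopy, and $T^{-1}$ belongs to the reverse step. A homotopy is *realizable* if it is the product of the homotopies of a sequence of steps. Thus $\alpha$ can be recolored to $\beta$ exactly when some homotopy between them is realizable.

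A homotopy $P$ starting at $\alpha$ is *$k$-bounded* if
$$|\alpha(W)P_v|\le \ell(W)$$
for every walk $W$ of length at least $k$, where $v$ is the last vertex of $W$. It is *bounded* if this holds for some $k$.

**Lemma 3.1.** *If $T$ belongs to a step from $\sigma$ to $\sigma'$, and $P$ is a $k$-bounded homotopy starting at $\sigma'$, then $TP$ is $(k+1)$-bounded. In particular, realizable homotopies are even and bounded.*

*Proof.* Let $W=(u,u')W'$ end at $v$, with $\ell(W')\ge k$. By (1),
$$\sigma(W)T_vP_v=\big(\sigma(uu')T_{u'}\big)\big(\sigma'(W')P_v\big).$$
The first factor is a single edge by (2), and the second has length at most $\ell(W')$. The last assertion follows because the trivial homotopy is $0$-bounded. ∎

A walk $W$ in $G$ is *$\alpha$-tight* if $|\alpha(W)|=\ell(W)$. Subwalks of tight walks are tight. We call $\alpha$ *slack* if its tight walks have bounded length.

**Lemma 3.2.** *Let $P$ be a homotopy starting at $\alpha$.*

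*(a) If $\alpha$ is slack, then $P$ is bounded.*

*(b) If $\alpha$ is not slack, $\Gamma$ is hyperbolic and $P$ is bounded, then $|P_v|\le\delta$ for some $v$.*

*Proof.* (a) Suppose no walk of length $m$ is tight. Cutting $W$ into pieces of length $m$ gives $|\alpha(W)|\le \ell(W)-\lfloor \ell(W)/m\rfloor$. For long $W$ the saving exceeds $\max_v|P_v|$.

(b) Let $P$ be $k$-bounded, and take a tight walk of length $2k$ with middle vertex $v$. Its image lifts to a geodesic with ends $y_1,y_2$ and midpoint $x$. Applying $k$-boundedness to the two halves, directed towards $v$, gives $d(y_i,xP_v)\le k$ for $i=1,2$. So $xP_v$ is also the midpoint of a geodesic from $y_1$ to $y_2$. ∎

## 4 Geodesics in the cover

We first give a way to recognize $X$.

**Lemma 4.1.** *Let $Y$ be a connected bipartite graph with a homomorphism $p:Y\to H$ satisfying (C), and let $o\in V(Y)$. Suppose that whenever $d(x,o)\ge2$, the vertices of $S(x,o)$ have a common neighbor at distance $d(x,o)-2$ from $o$. Then lifting walks from $o$ is an isomorphism from the cover based at $p(o)$ onto $Y$.*

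*Proof.* Write $\bar x=p(x)$. By (C), the end of a lift depends only on the class of the walk. The resulting map is surjective and bijective on neighborhoods.

For injectivity, fix a breadth-first search tree rooted at $o$, and let $M_x$ be the class of the image of the tree path to $x$. It suffices to prove $M_w(\bar w,\bar x)=M_x$ for all $w\in S(x,o)$, since then every walk from $o$ to $x$ has image in $M_x$. We use induction on $d(x,o)$. Let $w'$ be the parent of $x$. If $w\ne w'$, these two vertices have a common neighbor $t$ closer to $o$, and
$$M_w(\bar w,\bar x)=M_t(\bar t,\bar w,\bar x)=M_t(\bar t,\bar w',\bar x)=M_x.\qquad∎$$

**Theorem 4.2.** *Let $H$ be locally Helly, and let $x,y\in V(X)$ with $d(x,y)\ge2$. Then some vertex $x^*$ with $d(x^*,y)=d(x,y)-2$ is adjacent to all of $S(x,y)$.*

*Proof.* It suffices to construct a graph $Y$ as in Lemma 4.1 whose root $o$ has any prescribed color. We build it in levels $L_0=\{o\},L_1,\dots$, with edges only between consecutive levels. Every $x\ne o$ will have a nonempty set $S(x)$ of neighbors one level down. We again write $\bar x=p(x)$. When $L_r$ is the last level built, we require:

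- **(a)** The homomorphism $p$ is injective on each $N(x)$, and maps it onto $N(\bar x)$ unless $x\in L_r$.
- **(b)** For $x$ at level at least 2, the vertices of $S(x)$ have a common neighbor one level further down.
- **(c)** If $x,x'$ have a common neighbor and are not both in $L_r$, then every color in $N(\bar x)\cap N(\bar x')$ is the color of a common neighbor of $x$ and $x'$.

For $r=1$, let $L_1$ be a copy of $N(\bar o)$. Now suppose $L_r$ has been built. Call $x,x'\in L_r$ *siblings* if $S(x)\cap S(x')\neq\emptyset$. Call $(x,h)$ *free* if $x\in L_r$ and $h\in N(\bar x)\setminus p(S(x))$. We make two claims.

1. If $x,x'$ are siblings, $z\in S(x)$ and $\bar z\in N(\bar x')$, then $z\in S(x')$.
2. Let $(x,h)$ be free, and let $A$ be the set of siblings $x'$ of $x$ with $(x',h)$ free. Then the vertices of $A$ have a common neighbor in $L_{r-1}$.

Both are trivial for $r=1$. For $r\ge2$, let $t\in L_{r-2}$ be adjacent to all of $S(x)$. Every sibling $x'$ of $x$ has a common neighbor with $t$. By (c) and injectivity on $N(t)$,
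$$\text{a neighbor }z\text{ of }t\text{ with }\bar z\in N(\bar x')\text{ is adjacent to }x'.\tag{3}$$
This proves the first claim.

For the second, consider the traces on $\bar x$ of $\bar t$ and of the colors $\bar x'$, $x'\in A$. The latter traces all contain $h$. Each of them meets the trace of $\bar t$, in the color of a vertex of $S(x)\cap S(x')$. The Helly property gives a color adjacent to $\bar t$ and to every $\bar x'$. By (3), the neighbor of $t$ with this color is adjacent to all of $A$.

Declare free pairs $(x,h)$ and $(x',h)$ equivalent when $x,x'$ are siblings. By the second claim this is an equivalence relation. Let $L_{r+1}$ be the set of its classes. The class of $(x,h)$ has color $h$ and is joined to $x$.

The second claim gives (b). Condition (a) holds on $L_r$ by construction. It holds on $L_{r+1}$ by (b) and injectivity at level $r-1$. Condition (c) has two new cases.

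*Both $x,x'$ lie in $L_r$.* They are siblings, by (b) if their common neighbor is new. Let $h\in N(\bar x)\cap N(\bar x')$. By the first claim, either $h$ is the color of a vertex of $S(x)\cap S(x')$, or both $(x,h)$ and $(x',h)$ are free and define the same new vertex.

*We have $x\in L_{r-1}$, and $x'$ is the class of a free pair $(w,h)$ with $w$ adjacent to $x$.* Let $z$ be a neighbor of $x$ with $\bar z\in N(h)$. We must show that $z$ is adjacent to $x'$. If $z\in L_{r-2}$, the old condition (c) for $z,w$ gives $h\in p(S(w))$, a contradiction. So $z\in L_r$. By the previous case, $z$ and $w$ have a common neighbor of color $h$. By injectivity on $N(w)$, it is $x'$.

In the union of all levels, (a) and (c) give (C). The levels are the distances from $o$, so (b) is the remaining hypothesis of Lemma 4.1. ∎

**From here to the end of Section 6, $H$ is locally Helly.**

**Lemma 4.3.** *If $S(x,y)\cap S(x,y')=\emptyset$, then $d(y,y')=d(y,x)+d(x,y')$.*

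*Proof.* We use induction on $d(x,y')$, and may assume $x\notin\{y,y'\}$. Take $x_1\in S(x,y')$. Then $d(x_1,y)=d(x,y)+1$, so it suffices to show that $S(x_1,y)$ and $S(x_1,y')$ are disjoint. Suppose $z$ lies in both. Since $x,z\in S(x_1,y)$, Theorem 4.2 gives $w\in S(x,y)$ adjacent to $z$. Then $d(w,y')\le d(z,y')+1=d(x,y')-1$. So $w\in S(x,y')$ as well, a contradiction. ∎

**Lemma 4.4.** *Given $H$ and a walk in a class $P$, one can compute a shortest walk in $P$ and the number $\nu(P)$ in polynomial time.*

*Proof.* Read the walk edge by edge, maintaining a shortest walk $(h_0,\dots,h_m)$ equivalent to the part already read. Let $x_0,\dots,x_m$ be its lift, and put $S_i=p(S(x_i,x_0))$. Then $S_0=\emptyset$ and $S_1=\{h_0\}$. For $i\ge1$,
$$S_{i+1}=\{k\in N(h_{i+1}): k\text{ has a neighbor in }S_i\}.$$
The inclusion $\subseteq$ follows from Theorem 4.2, and $\supseteq$ follows by lifting a closed walk of length four. So all the $S_i$ can be computed.

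Let $h$ be the next color. If $h\notin S_m$, append it. Otherwise put $k_{m-1}=h$, and for $i=m-1,\dots,1$ choose $k_{i-1}\in S_i$ adjacent to $k_i$. Replace $(h_i,h_{i+1},k_i)$ by $(h_i,k_{i-1},k_i)$ in this order, and then cancel $(h_0,h_1,k_0)$, where $k_0=h_0$. This turns $(h_0,\dots,h_m,h)$ into $(k_0,\dots,k_{m-1})$, which is shortest.

At the end $|S_m|=\nu(P^{-1})$. Running the procedure on the reversed walk gives $\nu(P)$. ∎

## 5 Characterization of realizable homotopies

Let $P$ be an even homotopy from $\sigma$ to $\beta$. A step from $\sigma$ to $\sigma'$ at a vertex $u$, with homotopy $T$, leaves us with the homotopy $T^{-1}P$ from $\sigma'$ to $\beta$. Only $P_u$ changes. The step is *improving* if either $|P_u|$ decreases, or $|P_u|$ stays the same and $\nu(P_u)$ increases. Steps of the second kind bring $u$ no closer to its destination, but give it more ways to get closer later.

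**Lemma 5.1.** *If $P$ is even, bounded and nontrivial, then there is an improving step.*

*Proof.* Let $D=\max_v|P_v|\ge2$. Consider the walks $W$ in $G$ with
$$|\sigma(W)P_v|=\ell(W)+D,$$
where $v$ is the last vertex of $W$. There is one of length zero. Since $P$ is bounded, there is a longest one. Call it $W$, and let $u$ be its first vertex. We will recolor $u$.

Choose $x\in V(X)$ of color $\sigma(u)$, and put
$$y=x\,\sigma(W)P_v,\qquad y'=xP_u.$$
By (1), $y=y'\beta(W)$. Hence $d(y,y')\le\ell(W)$, while $d(x,y)=\ell(W)+D$ and $d(x,y')\le D$. It follows that
$$d(x,y')=D\qquad\text{and}\qquad S(x,y')\subseteq S(x,y).$$

For a neighbor $w$ of $u$, let $x_w$ be the neighbor of $x$ with color $\sigma(w)$. If $d(x_w,y)=d(x,y)+1$, then the walk $(w,u)W$ contradicts the choice of $W$. So every $x_w$ lies in $S(x,y)$.

Take $x^*$ from Theorem 4.2. It is adjacent to every $x_w$, and $p(x^*)\ne p(x)$ by (C). Thus recoloring $u$ to $p(x^*)$ is a step. It replaces $P_u$ by the class leading from $x^*$ to $y'$.

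The vertex $x^*$ is adjacent to all of the nonempty set $S(x,y')$. So $d(x^*,y')$ is $D-2$ or $D$. In the first case the step is improving. In the second case $S(x,y')\subseteq S(x^*,y')$, and
$$d(y,x^*)+d(x^*,y')=\ell(W)+2D-2>d(y,y').$$
By Lemma 4.3 there is $z\in S(x^*,y)\cap S(x^*,y')$. As $d(z,y)=d(x,y)-3$, the vertex $z$ is not adjacent to $x$. Hence $S(x^*,y')$ strictly contains $S(x,y')$, and the step is again improving. ∎

**Theorem 5.2.** *Let $H$ be locally Helly, and let $P$ be an even homotopy from $\alpha$ to $\beta$. The following are equivalent:*

1. *$P$ is realizable;*
2. *$P$ is bounded;*
3. *every maximal sequence of improving steps ends with the trivial homotopy.*

*Every sequence of improving steps has length at most $\frac\Delta2\sum_v|P_v|$. Given $G,H,\alpha,\beta$ and walks representing $P$, one can decide in polynomial time whether $P$ is realizable, and if so realize it.*

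*Proof.* Under improving steps, $|P_v|$ is even and never increases. While it has a fixed positive value, each step at $v$ that keeps this value increases $\nu(P_v)\in\{1,\dots,\Delta\}$. Once it is zero, no step at $v$ is improving. This gives the length bound.

Lemma 3.1 shows that (1) implies (2). Applied to reverse steps, it also shows that $T^{-1}P$ is bounded whenever $P$ is. Hence (2) implies (3) by Lemma 5.1. If a sequence of steps ends with the trivial homotopy, then it ends at $\beta$ and the product of its homotopies is $P$. So (3) implies (1).

The algorithm makes improving steps for as long as possible. It finds them by trying all vertices and colors, using Lemma 4.4. ∎

In particular, by Lemma 3.2(a), every even homotopy starting at a slack coloring is realizable.

## 6 The main algorithm

It remains to choose the homotopy. We use Theorems 1 and 2 of Buckley and Holt [BuH13].

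**Fact 6.1.** *Fix a hyperbolic group and a finite generating set. Given lists of words $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$, one can in polynomial time find $\gamma$ with $\gamma^{-1}a_i\gamma=b_i$ for all $i$, or determine that none exists. One can also find generators of the centralizer of $\{a_1,\dots,a_m\}$ in polynomial time.*

**Lemma 6.2.** *For fixed $H$ with $\Gamma$ hyperbolic, one can find an even homotopy from $\alpha$ to $\beta$, or determine that none exists, in polynomial time.*

*Proof.* Fix $q\in V(G)$ and take $\alpha(q)$ as the base color. A spanning tree of $H$ provides generators of $\Gamma$, and converts closed walks to words and back in linear time. Let $C_1,\dots,C_m$ be the fundamental cycles at $q$ of a spanning tree of $G$. If $G$ is a tree, use one trivial closed walk. Let $R$ be a path from $\alpha(q)$ to $\beta(q)$.

Propagate a proposed class $P_q=\gamma R$ along the spanning tree of $G$ by (1). The result is a homotopy if and only if
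$$\gamma^{-1}\alpha(C_i)\gamma=R\,\beta(C_i)R^{-1}\qquad\text{for all }i.$$
The solutions, if any, form a coset $Z\gamma_0$ of the centralizer $Z$ of the $\alpha(C_i)$. Compute $\gamma_0$ and generators of $Z$ by Fact 6.1. If $\gamma_0R$ is even, use it. Otherwise use $z\gamma_0R$ for an odd generator $z$. If there is no odd generator, every homotopy is odd. ∎

**Theorem 6.3.** *Let $H$ be a fixed locally Helly graph with $\Gamma(H)$ hyperbolic. Then $H$-Recoloring is in P. For yes-instances, a recoloring sequence can be found in polynomial time.*

*Proof.* Make a list of even homotopies from $\alpha$ to $\beta$ as follows. For every $v$, and every even walk of length at most $\delta$ from $\alpha(v)$ to $\beta(v)$, take its class as $P_v$ and propagate it along a spanning tree. Keep the result if (1) holds on all edges, which Lemma 4.4 can test. Add the homotopy from Lemma 6.2, if there is one. The list has $O(n)$ members, each of polynomial size. Test each of them by Theorem 5.2, and accept if one is realizable.

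Suppose some homotopy is realizable. If $\alpha$ is not slack, then that homotopy is on the list by Lemmas 3.1 and 3.2(b). If $\alpha$ is slack, then Lemma 6.2 returns an even homotopy, which is realizable by Lemma 3.2(a) and Theorem 5.2. ∎

For the torus and the Klein bottle we need one non-hyperbolic case.

**Theorem 6.4.** *The conclusion of Theorem 6.3 also holds if $H$ is locally Helly and $X$ is the infinite square grid.*

*Proof.* Fix $q\in V(G)$. We show that if some homotopy $P$ from $\alpha$ to $\beta$ is realizable, then one with $|P_q|=O(n)$ is. There are only $O(n^2)$ such classes, and all can be tested.

Identify $X$ with $\{(s,t)\in\mathbb Z^2:s+t\text{ even}\}$, where adjacent points differ by one in both coordinates. Distance is then the maximum norm. The group $\Gamma$ acts by affine maps whose linear parts are signed permutation matrices. The translations in $\Gamma$ form a lattice $\Lambda$ of rank two.

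Let $\tilde G$ be the universal covering tree of $G$, with a vertex $\tilde q$ over $q$. Lift $\alpha$ to $f:\tilde G\to X$. Then $f(\gamma v)=\rho(\gamma)f(v)$ for a homomorphism $\rho:\pi_1(G)\to\Gamma$. Homotopies from $\alpha$ to $\beta$ correspond to lifts $g$ of $\beta$ with the same $\rho$, through $g(v)=f(v)P_v$. Take $g$ for our homotopy $P$, which is $k$-bounded for some $k$, and put $w=g-f$.

Let $L$ be the group of linear parts of the image of $\rho$. The vector $w(v)$ changes by at most 2 along an edge, and $w(\gamma v)$ is obtained from it by the linear part of $\rho(\gamma)$. Since $|L|\le8$, each element of $L$ comes from a product of at most seven fundamental cycles. Hence the average $\bar w$ of the $L$-orbit of $w(\tilde q)$ is within $O(n)$ of that whole orbit. It is therefore within $O(n)$ of every $w(v)$.

Call a coordinate *rigid* if that coordinate of $f$ is strictly monotone along arbitrarily long walks. At the middle of such a walk of length $2k$, boundedness forces that coordinate of $w$ to vanish. So the rigid coordinates of $\bar w$ are $O(n)$.

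Let $U$ be the space of $L$-fixed vectors whose rigid coordinates vanish. The set of rigid coordinates is $L$-invariant, so setting them to zero in $\bar w$ gives a vector of $U$. There are finitely many possibilities for $U$, and all are rational subspaces. Thus some $\tau\in U\cap2\Lambda$ satisfies $\|w(\tilde q)-\tau\|=O(n)$.

Translation by $\tau$ commutes with the image of $\rho$. So $f+\tau$ defines an even homotopy $Q$ from $\alpha$ to itself. It is bounded: in a rigid coordinate $\tau$ vanishes, and in any other coordinate the change of $f$ along a long walk falls arbitrarily far short of its length. By Theorem 5.2, $Q$ is realizable. Then $Q^{-1}P$ is realizable too, and its member at $q$ has length $\|w(\tilde q)-\tau\|=O(n)$. ∎

## 7 Graphs covered by the theorem

**Square-free graphs.** Suppose distinct colors have at most one common neighbor. Then every trace on $c$ is $N(c)$ or has at most one element, so $H$ is locally Helly. The cover $X$ is a tree.

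**Circular cliques.** The graph $K_{m/r}$ has vertex set $\mathbb Z_m$, with $i,j$ adjacent when $j-i\in\{r,\dots,m-r\}$. Let $2<m/r<4$. Neighborhoods are arcs shorter than half the circle. So traces on $c$ are subintervals of $N(c)$, and they have the Helly property.

To find $X$, put $\lambda=m/2-r$. Take disjoint copies of $\mathbb Z$ and $\mathbb Z+m/2$, and join points of different copies that differ by at most $\lambda$. Color a point $x$ by $x$ in the first copy and by $x+m/2$ in the second, modulo $m$. Condition (C) holds because $4\lambda<m$. If $x$ is at distance $j\ge2$ from $0$, then $S(x,0)$ has the common neighbor $\pm(j-2)\lambda$, with the sign of $x$. By Lemma 4.1 this graph is $X$. It is quasi-isometric to a line, hence hyperbolic.

**Graphs without $K_{2,3}$.** Let $H$ be loopless with no $K_{2,3}$ subgraph. The *link* of $c$ is the graph on $N(c)$ in which two colors are joined if they have a common neighbor other than $c$. Traces of other colors on $c$ have at most two elements, and those with two elements are the edges of the link. Hence **$H$ is locally Helly exactly when its links are triangle-free.**

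If the links have girth at least 5, fill each 4-cycle with a regular hyperbolic quadrilateral with angles $2\pi/5$. By the link condition [BH99, Chapter II.5], the resulting complex is locally CAT$(-1)$, so $\Gamma$ is hyperbolic.

**Corollary 7.1.** *$H$-Recoloring is in P for every loopless $K_{2,3}$-free graph whose links have girth at least 5. This includes every loopless graph in which each edge lies on at most one 4-cycle.*

**Reflexive graphs.** When both $G$ and $H$ are reflexive, the convention is that a step must move a vertex to an adjacent color. Following [MSS24], let $\mathcal K(H)$ be the incidence graph of the vertices and maximal cliques of $H$. Delete the loops of $G$ and subdivide its edges. Color each new vertex by a maximal clique containing the colors of its two neighbors.

This reduces the problem to $\mathcal K(H)$-Recoloring. A move of $v$ from $a$ to $b$ is simulated by first moving the new vertices next to $v$ to cliques that contain both $a$ and $b$. Conversely, restricting a sequence to the old vertices gives valid moves.

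Suppose the maximal cliques of $H$ have the Helly property. This gives the Helly property of traces on each clique of $\mathcal K(H)$. Pairwise intersecting traces on a vertex come from pairwise adjacent vertices, which lie with it in a common maximal clique. So $\mathcal K(H)$ is locally Helly, and reflexive instances are solvable in polynomial time whenever $\Gamma(\mathcal K(H))$ is hyperbolic. The case treated in [MSS24] is the one where $\mathcal K(H)$ is square-free.

## 8 Hardness

$H$-Recoloring is in PSPACE by Savitch's theorem. Our first two reductions start from *3-SAT Reconfiguration*: given two satisfying assignments of a 3-CNF formula, decide whether single-variable flips connect them through satisfying assignments. This problem is PSPACE-complete [GKMP09]. We may assume that no clause contains complementary literals.

### Without the Helly property

The next proof adapts the gadgets of [LNS20] to graphs that need not be planar.

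**Theorem 8.1.** *Let $H$ be loopless and $K_{2,3}$-free, with minimum degree at least 2 and no edge lying on exactly one 4-cycle. If $H$ is not locally Helly, then $H$-Recoloring is PSPACE-complete.*

*Proof.* No neighborhood $N(u)$ is contained in another. Otherwise $u$ would have degree 2, and its edges would lie on exactly one 4-cycle. So if $G$ contains a copy of $H$ colored by the identity, no vertex of that copy can ever be recolored. We include such a copy and call its vertices *pins*.

A *corner* $(F,s)$ is a 4-cycle $F$ together with one of its vertices $s$. A *switch* of type $(F,s)$ is a new vertex joined to the pins of the two neighbors of $s$ on $F$. It has exactly two possible colors: $s$ (*on*) and the opposite vertex of $F$ (*off*).

Let $F=abst$ and $F'=abs't'$ be distinct 4-cycles sharing the edge $ab$. Draw an arc from $(F,s)$ to $(F',b)$. The pairs $ab$, $at'$ and $sb$ are edges of $H$. The pair $st'$ is not, since $K_{2,3}$-freeness would then force $t'=t$ and $s'=s$. Therefore an edge between switches of these two types says exactly that if the first is on, so is the second.

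Give this arc weight $1/(m-1)$, where $m$ is the number of 4-cycles on $ab$. Every corner then has total outgoing weight 2 and total incoming weight 2. Hence every arc lies on a directed cycle.

Some link contains a triangle. So there are 4-cycles $F_k=c\,a_i\,b_k\,a_j$ for $\{i,j,k\}=\{1,2,3\}$, with $N(b_k)\cap N(c)=\{a_i,a_j\}$. They give arcs
$$(F_k,b_k)\to(F_j,a_i)\to(F_i,c).$$
It follows that the six corners $(F_k,b_k)$ and $(F_k,c)$ lie in one strongly connected component.

Represent each Boolean variable by a switch of type $(F_1,c)$. Its negation is the same vertex, regarded as a switch of type $(F_1,b_1)$. Write each clause as $l_1\vee l_2\vee l_3$, repeating literals if necessary. For each $k$, add a chain of new switches that follows a directed walk of positive length from $(F_k,c)$ and ends at the switch of $l_k$. Finally add a *selector*, joined to the pin $c$ and to the first switches of the three chains.

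If all three first switches are off, the selector has no possible color. So every coloring that fixes the pins encodes a satisfying assignment, and each step flips at most one variable.

Conversely, take a satisfying assignment and choose a true literal $l_k$ in each clause. Turn its chain on, turn the new switches of the other two chains off, and color the selector $a_k$. This is an $H$-coloring, and the two input assignments give $\alpha$ and $\beta$ in this way.

To change the choice to another true literal $l_j$, turn chain $j$ on starting from its end, recolor the selector to $a_j$, and turn chain $k$ off starting from its beginning. To flip a variable between two satisfying assignments, first choose in every clause a literal that is true in both. All chains ending at that variable are then off, so its switch can be flipped. ∎

**Corollary 8.2.** *Let $H$ be a loopless graph of minimum degree at least 3, embedded in a closed surface so that its faces are discs bounded by exactly its 4-cycles. If $H$ has a vertex of degree 3, then $H$-Recoloring is PSPACE-complete. Otherwise it is in P.*

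*Proof.* A $K_{2,3}$ would give two faces sharing two consecutive edges, and hence a vertex of degree 2. So $H$ is $K_{2,3}$-free. Every edge lies on two 4-cycles, and the link of $c$ is a cycle of length $\deg c$. If some degree is 3, Theorem 8.1 applies.

Otherwise $H$ is locally Helly, and $\Gamma$ is the fundamental group of the surface. Euler's formula gives $4\chi=\sum_c(4-\deg c)\le0$. If $\chi<0$, apply Theorem 6.3. If $\chi=0$, all degrees are 4 and $X$ is the square grid, so Theorem 6.4 applies. ∎

### Without hyperbolicity

We use the correspondence between transducers and square complexes [GM05]. The transducers $\Theta_1,\Theta_2$ below are modeled on the bireversible lamplighter automaton of [BDR16].

**Theorem 8.3.** *There is a bipartite, $K_{2,3}$-free, locally Helly graph $H$ for which $H$-Recoloring is PSPACE-complete.*

*Proof.* **The target.** The alphabet consists of two letters $\mathsf a,\mathsf b$ and all triples $(j,M,x)$ with $j\in\{1,2\}$, $M\subseteq\mathbb F_3$ and $x\in\mathbb F_3$. A *transducer* is a directed multigraph whose arcs each carry an input letter and an output letter. We define three.

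- For $j=1,2$, the states of $\Theta_j$ are the elements of $\mathbb F_3$. An arc from $s$ to $s-x$ has input $(j,M,x)$ and output $(j,M,x+s)$. Every other letter is copied along a loop at each state.
- The states of $\Theta_0$ are the elements of $\mathbb Z_4$, and all its arcs copy their input. The letter $(j,M,x)$ leads from $s$ to $s+1$ if $x\in M$, and to $s$ otherwise. The letter $\mathsf a$ labels a loop at state $0$ only, and $\mathsf b$ labels a loop at each nonzero state.

No two arcs leaving a state share an input letter or share an output letter, and the same holds for arcs entering a state. So both labelings are immersions into the bouquet $R$ of circles indexed by the alphabet.

Take two copies $R_1,R_2$ of $R$. For $j=1,2$, attach both ends of $\Theta_j\times[0,1]$ to $R_j$, one by the input labeling and the other by the output labeling. Attach the two ends of $\Theta_0\times[0,1]$ to $R_1$ and $R_2$. The resulting square complex $Y$ has simple bipartite vertex links. Its universal cover is therefore a CAT(0) square complex [BH99]. The graph of such a complex is simple, and each of its 4-cycles bounds a unique square.

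Subdivide the squares of $Y$ into grids of a common even side length, so finely that closed walks of length at most four are contractible. Let $H$ be the resulting graph. It is simple and bipartite, and its 4-cycles are the small squares. Its links are simple and bipartite. Hence $H$ is $K_{2,3}$-free and locally Helly, and $\Gamma(H)=\pi_1(Y)$.

**Encoding a formula.** Let $\varphi$ be a 3-CNF formula with $m$ variables and at least one clause, with no literal repeated within a clause. A *register* $r\in\mathbb F_3^m$ encodes the assignment in which variable $i$ is true when $r_i\ne0$. We use two registers $r^1,r^2$. For each clause, and each way of allocating its variables to the two registers, form the word
$$w=\prod_{j=1}^2\prod_{i=1}^m(j,M_{j,i},r^j_i).$$
If variable $i$ occurs in the clause and is allocated to register $j$, then $M_{j,i}$ is the set of values making its literal true. Otherwise $M_{j,i}=\emptyset$. Let $A(r^1,r^2)$ be the list consisting of $\mathsf a$ and all the words $w\mathsf bw^{-1}$.

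A list is *readable* at a state if all its words label closed walks there, with inverse letters traversing arcs backwards.

In $\Theta_j$, the list $A(r^1,r^2)$ is readable at every state $s$, on either side. Passing from input to output changes only $r^j$. Identifying registers with elements of $\mathbb F_3[z]/(z^m)$, the change is
$$r\mapsto\mu r+su,\qquad u=(1-z)^{-1},\quad \mu=1-zu.$$
The group generated by these three permutations contains the translations by all $\mu^iu$. Hence it contains those by all $(1-\mu)^iu=z^iu^{i+1}$. These vectors span the space, so the group is transitive.

In $\Theta_0$, the list is readable only at state $0$. It is readable there exactly when every clause has a true literal under every allocation. This means that every assignment agreeing on each variable with one of the two registers satisfies $\varphi$. In that case call the registers *compatible*.

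A *configuration* $(r^1,r^2,j)$ stands for the list $A(r^1,r^2)$ placed in $R_j$. A *move* either changes $r^j$ arbitrarily or, if the registers are compatible, changes $j$.

**Conjugacy.** We claim that the lists of two configurations with $j=1$ are simultaneously conjugate in $\pi_1(Y)$ if and only if moves connect the configurations. Moves give conjugations, by sliding the list across the cylinders.

Conversely, $Y$ is a graph of spaces whose attaching maps are injective on fundamental groups. If the two lists are conjugate, the subgroup generated by the first fixes two corresponding vertices of the Bass–Serre tree [Ser80], and so fixes the path between them. Following this path transforms one list into the other by operations of two kinds: conjugation in a free group $\pi_1(R_j)$, and reading a list on one side of a transducer while writing the other side.

Suppose a conjugate $h^{-1}Ah$ of a list $A=A(r^1,r^2)$ is readable at $s$. Write $h=\mathsf a^kh'$, where the reduced word $h'$ does not begin with $\mathsf a^{\pm1}$. The word $h'^{-1}\mathsf ah'$ is reduced. So $h'^{-1}$ leads from $s$ to a state $s'$ with an $\mathsf a$-loop, and $h^{-1}$ leads there too. Thus $A$ is readable at $s'$, and the lists written from $s$ and from $s'$ are conjugate. Up to conjugation in free groups, every operation is therefore a move.

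Finally, two lists of our form that are conjugate in the free group are equal. The conjugator centralizes $\mathsf a$, so it is some $\mathsf a^k$. The reduced word $\mathsf a^{-k}w\mathsf bw^{-1}\mathsf a^k$ has the required form only when $k=0$. This proves the claim.

**The reduction.** Let $a,b\in\{0,1\}^m$ satisfy $\varphi$. A flip from $a$ to a satisfying assignment $a'$ is simulated by
$$(a,a,1),\ (a',a,1),\ (a',a,2),\ (a',a',2),\ (a',a',1).$$
Conversely, compatible registers encode solutions connected by flips. So in every configuration reachable from $(a,a,1)$, the register $r^{3-j}$ encodes a solution connected to $a$. Hence $A(a,a)$ and $A(b,b)$ are conjugate if and only if flips connect $a$ to $b$.

Let $G$ consist of one cycle for each word of the list, all sharing a vertex $q$. Let $\alpha$ and $\beta$ map $q$ to the vertex of $R_1$. On each cycle they first traverse an edge and return along it, and then trace the corresponding word of $A(a,a)$ or $A(b,b)$, respectively.

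A tight walk cannot backtrack in $G$, and cannot traverse a whole cycle starting from $q$. So $\alpha$ is slack. A homotopy from $\alpha$ to $\beta$ exists exactly when the lists are conjugate, and it is even because $H$ is bipartite. By Lemma 3.2(a) and Theorem 5.2, such a homotopy is realizable. ∎

### Shortest sequences

**Proposition 8.4.** *Shortest $K_{7/2}$-Recoloring is NP-hard.*

*Proof.* We reduce from Directed Feedback Vertex Set [Kar72]. Replace every arc of the input by a directed path of length 7, which preserves the optimum $f$. Let $G$ be the underlying graph. Let $\alpha$ be $0$ on the original vertices and increase by $3$ modulo $7$ along each arc. Put $\beta=\alpha+2$. Recall that two colors are adjacent when their difference is $2,3,4$ or $5$. We show that a shortest sequence has $n+f$ steps.

Every vertex must be recolored. Suppose all vertices of a directed cycle are recolored just once. The first of them to move, say $u$, takes color $\alpha(u)+2$ while its successor has color $\alpha(u)+3$, which is impossible. So the vertices recolored at least twice form a feedback vertex set, and at least $n+f$ steps are needed.

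Conversely, let $F$ be a minimum feedback vertex set. First add $1$ to each vertex of $F$. Then add $2$ to each other vertex, after its out-neighbors outside $F$. Finally add $1$ to each vertex of $F$ again. An arc could be violated only if its tail had gained $2$ while its head had gained nothing, and this never happens. ∎

## 9 Conclusions and future work

### The role of the group

For locally Helly graphs, Theorem 5.2 solves the problem within each homotopy in polynomial time. Any remaining difficulty lies in choosing the homotopy, and Theorem 8.3 shows that this choice alone can be PSPACE-hard. A proof of the dichotomy conjecture would have to classify such choices, which include simultaneous conjugacy problems in nonpositively curved square complexes. We do not know whether one of these targets gives, for instance, an NP-complete recoloring problem.

### Generalizations

Theorems 6.3 and 6.4 suggest that tractability extends to locally Helly graphs whose group is hyperbolic relative to virtually abelian subgroups. It would also be useful to allow $H$ on input when $\delta$ is bounded. In the proof of Theorem 6.3, only Fact 6.1 would need a uniform version.
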